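\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\MA{\mathrm{MA}}
\newcommand\FA{\mathrm{FA}}
\newcommand\Ht{\operatorname{ht}}
\newcommand\dom{\operatorname{dom}}
\newcommand\dis{\operatorname{dis}}
\newcommand\res{{\restriction}}
\newcommand\Ical{\mathcal{I}}
\newcommand\Jcal{\mathcal{J}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Cbb{\mathbb{C}}
\newcommand\Kbb{\mathbb{K}}

\title[Dichotomies and Aronszajn lines]{Combinatorial dichotomies and the basis problem for Aronszajn lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E35, 03E50, 03E57, 06A05}
\keywords{Aronszajn line, coherent tree, Countryman line, Mapping Reflection Principle, Martin's Axiom, P-ideal Dichotomy}

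\begin{document}

\begin{abstract}
We show that the basis theorem for Aronszajn lines does not follow from Martin's Axiom together with the P-ideal Dichotomy, the Open Graph Axiom, the Mapping Reflection Principle, and Baumgartner's Axiom. Relative to a supercompact cardinal, these axioms are jointly consistent with an Aronszajn line having no Countryman suborder, even if all pruned Aronszajn trees are club-isomorphic. They are also consistent with the Countryman lines having no basis of size less than $2^{\aleph_1}$.
\end{abstract}

\maketitle

\section{Introduction}

The Proper Forcing Axiom (PFA) yields a detailed classification of Aronszajn trees and lines (A-trees and A-lines). Its main parts are the following:
\begin{enumerate}
\item \label{ci} Any two pruned A-trees are club-isomorphic \cite{AS}.
\item \label{cb} The Countryman lines have a two element basis.
\item \label{sc} Every A-line has a Countryman suborder \cite{M06}.
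\item \label{uw} There is a universal A-line \cite{M09}, and the A-lines are well-quasi-ordered \cite{MR}.
\end{enumerate}
Statement (\ref{cb}) follows from (\ref{ci}) and $\MA_{\aleph_1}$; see \cite[2.1.13]{walks} and the discussion in \cite{Pol}. Together, (\ref{cb}) and (\ref{sc}) confirm conjectures of Shelah \cite{Sh76} and form the Aronszajn part of Moore's five element basis theorem.

Many applications of PFA factor through a short list of combinatorial principles (see \cite{M10}, \cite{notes}): $\MA_{\aleph_1}$, the P-ideal Dichotomy (PID), Todorcevic's Open Graph Axiom (OGA), the Mapping Reflection Principle (MRP), and Baumgartner's Axiom (BA). This raises the problem of whether the classification of linear orders does so too. Guzm\'an and Todorcevic \cite{GT} treated separable orders, showing that $\mathrm{PID}+\MA_{\aleph_1}$ is consistent with a 2-entangled set of reals. Here we settle the problem for A-lines: none of the assertions in (\ref{ci})--(\ref{uw}) follows from all five principles together.

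Several partial results were known. Abraham and Shelah \cite{AS} showed that $\MA_{\aleph_1}$ alone does not imply (\ref{ci}). Recently Moore and Todorcevic \cite{MT} and, independently, Polymeris \cite{Pol} showed that it does not imply (\ref{cb}). There are strong fragments of PFA under which (\ref{ci}) or (\ref{cb}) fails \cite{Kr}, \cite{Peng}, but they contradict $\MA_{\aleph_1}$. Moore \cite{M08} derived the failure of (\ref{sc}) from a weak club guessing principle $\mho$, which is consistent with the forcing axiom for $\omega$-proper posets. His result therefore already shows that (\ref{sc}) does not follow from the four principles other than MRP. However, MRP, the principle behind the original proof of (\ref{sc}), refutes $\mho$. Moreover the forcing axiom for $\omega$-proper posets implies (\ref{ci}) and (\ref{cb}).

Let $\Phi$ denote the conjunction of
\[
\MA_{\aleph_1},\quad \mathrm{PID},\quad \mathrm{OGA},\quad \mathrm{MRP},\quad \mathrm{BA},\quad \MA^+(\sigma\text{-closed}),\quad 2^{\aleph_0}=2^{\aleph_1}=\aleph_2 .
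\]
Call two linear orders \emph{far} if no uncountable suborder of one embeds into the other or into its reverse. In Section \ref{models:sec} we use a supercompact cardinal to construct two models of $\Phi$.
\begin{enumerate}[(a)]
\item In the first, (\ref{ci}) and hence (\ref{cb}) hold, but there are $2^{\aleph_1}$ pairwise far A-lines without Countryman suborders (Theorem \ref{A}).
\item In the second, there are $2^{\aleph_1}$ coherent A-trees, no two of which have club-isomorphic subtrees, and whose lexicographic orderings are pairwise far Countryman lines (Theorem \ref{B}).
\end{enumerate}
In both models every basis for the A-lines has size $2^{\aleph_1}$, the A-lines are not well-quasi-ordered, and there is no universal A-line.

Both models come from a parity property. A binary coherent tree is \emph{odd} if each of its subtrees has uncountable intersection with a copy of itself obtained by changing an odd number of digits. Section \ref{odd:sec} shows that a single special odd tree yields continuum many A-lines, which are distinguished by a real-valued invariant. Section \ref{pres:sec} shows that the dichotomies can be forced while preserving oddness. Although c.c.c.\ posets may destroy oddness, we prove in Section \ref{MA:sec} that the forcing axiom for posets which preserve it implies all of $\MA_{\aleph_1}$.

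\begin{rem}
The strategy of Section \ref{MA:sec}, which is to add an uncountable antichain to each harmful c.c.c.\ poset, follows \cite[\S 6]{AS}; it is carried out for coherent trees in \cite{Pol}. The idea of making a property of a coherent tree immune to c.c.c.\ forcing by tying it to the club filter comes from \cite{BMS} and \cite{MT}. At limit stages we rely on an iteration lemma of Krueger and Moore \cite{KM}.
\end{rem}

\section{Preliminaries}

Our references are \cite{trees} for trees and linear orders and \cite{PIF} for proper forcing.

An \emph{$\omega_1$-tree} $R$ is a tree of height $\omega_1$ whose levels $R_\delta$ are countable. The predecessor of $x$ of height $\delta\leq\Ht(x)$ is $x\res\delta$, and $R\res E=\bigcup_{\delta\in E}R_\delta$. A \emph{subtree} is an uncountable downward closed subset. A tree is \emph{pruned} if each node has uncountably many extensions; every subtree contains a pruned one. We write $R\otimes S$ for the levelwise product and $R^n$ for the levelwise power. The empty product is the tree $\omega_1$, and $R\otimes\omega_1$ is identified with $R$. Trees $R$ and $S$ are \emph{club-isomorphic} if $R\res E\cong S\res E$ for some club $E\subseteq\omega_1$.

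An \emph{A-tree} is a downward closed $\omega_1$-tree contained in $\omega^{<\omega_1}$ with no uncountable chain. Ordering the immediate successors of each node linearly determines a \emph{lexicographic ordering} of the tree, in which the order of two incomparable nodes passes to their extensions. Each lexicographic ordering of an A-tree is an A-line, and each A-line embeds into one \cite[\S 5]{trees}. An uncountable linear order is \emph{Countryman} if its square is a countable union of chains.

\begin{thm}\label{bmr} \cite{BMR}
If a tree has no uncountable chain, then any uncountable family of pairwise disjoint finite subsets of it has two members $F$ and $F'$ such that no element of $F$ is comparable with an element of $F'$. Under $\MA_{\aleph_1}$ every A-tree is special, that is, a countable union of antichains.
\end{thm}

For $s,t\in 2^{<\omega_1}$, let $D(s,t)$ be the set of $\xi<\min(\Ht(s),\Ht(t))$ with $s(\xi)\neq t(\xi)$. For a finite $d\subseteq\omega_1$, let $t+d$ be the result of changing $t$ at the elements of $d\cap\Ht(t)$. In this paper a \emph{coherent tree} is a downward closed $T\subseteq 2^{<\omega_1}$ of height $\omega_1$ which is closed under the maps $t\mapsto t+d$ and in which every $D(s,t)$ is finite. The usual lexicographic ordering of a special coherent tree is Countryman \cite[4.4.1]{walks}.

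A \emph{P-ideal} on $Z$ is an ideal $\Ical$ of countable subsets of $Z$ which contains the finite sets and is countably directed under inclusion modulo finite. A set is \emph{orthogonal} to $\Ical$ if it has no infinite subset in $\Ical$. PID asserts that for each P-ideal $\Ical$ on a set $Z$, either some uncountable set has all its countable subsets in $\Ical$, or $Z$ is a countable union of sets orthogonal to $\Ical$. OGA asserts that an open graph on a separable metric space is countably chromatic or has an uncountable clique. BA asserts that any two $\aleph_1$-dense sets of reals are isomorphic. MRP asserts that every open stationary set mapping has a reflecting sequence \cite{M05}; it enters only through Theorem \ref{subtree} below.

For a poset $Q$, let $\FA^+(Q)$ be the following statement. Given $\aleph_1$ dense sets and a name $\dot S$ for a stationary subset of $\omega_1$, there is a filter $H$ meeting the dense sets such that $\{\xi:\exists q\in H\ (q\Vdash\xi\in\dot S)\}$ is stationary. The axiom $\MA^+(\sigma\text{-closed})$ is $\FA^+(Q)$ for all $\sigma$-closed $Q$.

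A poset \emph{preserves subtrees} \cite{KLMV} if it forces that each subtree of a ground model $\omega_1$-tree contains a ground model subtree.

\begin{thm}\label{subtree}
\leavevmode
\begin{enumerate}[(a)]
\item \cite{B85}, \cite[8.13]{trees} Every $\sigma$-closed poset preserves subtrees.
\item \cite{M05}, \cite[\S 3]{KM} For every open stationary set mapping, the poset which adds a reflecting sequence by countable initial segments is proper and preserves subtrees. Thus MRP holds if $\FA^+(Q)$ holds for all proper $Q$ which preserve subtrees.
\end{enumerate}
\end{thm}

\begin{thm}\label{limit} \cite[\S 4]{KM}
Let $R$ be an $\omega_1$-tree and let $\langle P_\alpha:\alpha\leq\lambda\rangle$ be a countable support iteration of proper posets, where $\lambda$ is a limit ordinal. Every subtree of $R$ in the extension by $P_\lambda$ contains a subtree which lies in the extension by $P_\alpha$ for some $\alpha<\lambda$.
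\end{thm}

\begin{thm}\label{ch}
Assume CH.
\begin{enumerate}[(a)]
\item \cite[4.4]{PPT} If an open graph on a separable metric space is not countably chromatic, then there is an uncountable subspace whose poset of finite cliques is c.c.c.
\item \cite{B73} Any $\aleph_1$-dense sets $X,Y\subseteq\mathbb R$ have partitions into countable dense sets $X_\alpha$, $Y_\alpha$ $(\alpha<\omega_1)$ such that the poset of finite strictly increasing functions contained in $\bigcup_\alpha X_\alpha\times Y_\alpha$ is c.c.c. This poset adds an isomorphism between $X$ and $Y$.
\end{enumerate}
\end{thm}

The following is the familiar argument that Chang's Conjecture makes A-trees saturated in the sense of \cite{KLMV}.

\begin{prop}\label{univ}
Assume $\Phi$. No A-line has $\aleph_2$ pairwise far uncountable suborders.
\end{prop}

\begin{proof}
Let $X_i$ $(i<\omega_2)$ be uncountable subsets of a lexicographically ordered A-tree, with downward closures $S^i$. Suppose that whenever $i\neq j$, the heights in $S^i\cap S^j$ are bounded by some $h(i,j)<\omega_1$. Since $\MA^+(\sigma\text{-closed})$ implies Chang's Conjecture (\cite{FMS}, \cite[Chapter XII]{PIF}), there are an uncountable $I\subseteq\omega_2$ and $\delta<\omega_1$ such that $h<\delta$ on pairs from $I$. The sets $S^i_\delta$ $(i\in I)$ are then disjoint nonempty subsets of a countable level, which is impossible.

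So some $S^i\cap S^j$ with $i\neq j$ is uncountable, and it contains an uncountable antichain. Extending each node of this antichain into $X_i$ and into $X_j$ gives isomorphic uncountable suborders.
\end{proof}

\section{Odd trees and their lexicographic orderings}
\label{odd:sec}

Let $T$ be a coherent tree and $A$ an $\omega_1$-tree. For $(t,a)\in T\otimes A$, put $(t,a)+d=(t+d,a)$. Two nodes $(s,a)$ and $(t,b)$ of $T\otimes A$ are \emph{odd at $\delta$} if both have height at least $\delta$,
\[
a\res\delta=b\res\delta,\quad\text{and}\quad |D(s,t)\cap\delta|\text{ is odd}.
\]
They are \emph{$E$-odd} if they are odd at some $\delta\in E$. These properties pass to extensions of the two nodes.

\begin{lem}\label{equiv}
The following are equivalent for a subtree $U$ of $T\otimes A$.
\begin{enumerate}[(i)]
\item $U\cap(U+d)$ is uncountable for some finite $d$ of odd size.
\item For all sufficiently large $\delta<\omega_1$, two nodes of $U_\delta$ are odd at $\delta$.
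\item For every club $E$, two nodes of $U$ are $E$-odd.
\end{enumerate}
\end{lem}

\begin{proof}
Given $d$ as in (i) and $\delta>\max d$, take $x\in U\cap(U+d)$ of height $\delta$. Then $x$ and $x+d$ witness (ii). Clearly (ii) implies (iii). If (i) fails, then there is a club $E$ such that whenever $\delta\in E$ and $d\subseteq\delta$ has odd size, $U\cap(U+d)$ has no node of height $\delta$. This club refutes (iii).
\end{proof}

Call such a subtree \emph{odd}. By (i), this property passes to larger subtrees and to extensions with the same $\omega_1$. We say that $T$ is \emph{odd over $A$} if every subtree of $T\otimes A$ is odd, and that $T$ is \emph{odd} if it is odd over $\omega_1$. An odd coherent tree is an A-tree, because a branch does not satisfy (ii).

Let $\Cbb$ be $2^{<\omega_1}$, preordered by $q\leq p$ if $\Ht(q)\geq\Ht(p)$ and $D(p,q)$ is finite. A finite change to a condition gives an equivalent condition, and a generic filter is itself a coherent tree. This poset is $\sigma$-closed: a lower bound for a decreasing sequence $\langle p_n:n<\omega\rangle$ is obtained by following $p_0$, and then following $p_{n+1}$ on $[\Ht(p_n),\Ht(p_{n+1}))$.

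\begin{prop}\label{generic}
The coherent tree added by $\Cbb$ is odd over every ground model $\omega_1$-tree $A$.
\end{prop}

\begin{proof}
Suppose that $p$ forces $\dot U$ to be a subtree of $\dot T\otimes A$ which is not odd.

\begin{claim}
If $q\leq p$ and $e\subseteq\omega_1$ is finite, then there is $\gamma<\omega_1$ such that for each $a\in A_\gamma$, some $r\supseteq q$ of height at least $\gamma$ forces $(r\res\gamma+e,a)\notin\dot U$.
\end{claim}

\begin{proof}
Let $\xi=\Ht(q)$. Choose $q'\leq q$ and $\gamma>\xi$ such that $q'$ forces $\dot U\cap(\dot U+\{\xi\})$ to have no node of height $\gamma$. We may assume that $q'\supseteq q$ and $\Ht(q')\geq\gamma$. Both $q'\res\gamma$ and $q'\res\gamma+\{\xi\}$ extend $q$. Given $a$, for one of these two nodes $s$ there is $r\leq q'$ forcing $(s+e,a)\notin\dot U$. After a finite change to $r$, we have $r\res\gamma=s$.
\end{proof}

Take a countable elementary submodel $M$ of a large $H_\lambda$ containing $p$, $A$, and $\dot U$, and let $\delta=M\cap\omega_1$. List $[\delta]^{<\omega}\times A_\delta$ as $(e_n,a_n)$ $(n<\omega)$. Applying the claim in $M$, construct $p=p_0\subseteq p_1\subseteq\cdots$ in $M$, with heights cofinal in $\delta$, and $\gamma_n\leq\Ht(p_{n+1})$ such that
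\[
p_{n+1}\Vdash (p_{n+1}\res\gamma_n+e_n,\ a_n\res\gamma_n)\notin\dot U .
\]
The condition $t=\bigcup_n p_n$ forces that the nodes of $\dot T\otimes A$ of height $\delta$ are exactly the $(t+e_n,a_n)$. Hence it forces $\dot U_\delta$ to be empty, a contradiction.
\end{proof}

\begin{prop}\label{far}
Suppose that $T$ is odd over a coherent A-tree $S$. Then $T$ and $S$ have no club-isomorphic subtrees, and their usual lexicographic orderings are far.
\end{prop}

\begin{proof}
Suppose that $f$ is an isomorphism between the restrictions to a club $E$ of a subtree of $T$ and a subtree of $S$. The downward closure of its graph is a subtree of $T\otimes S$. Since $f$ is injective, this subtree has no $E$-odd pair, a contradiction.

Next suppose that $X\subseteq T$ is uncountable and $f:X\to S$ is strictly monotone. Let $U$ be the subtree of all $(s,a)\in T\otimes S$ such that $s\subseteq x$ and $a\subseteq f(x)$ for some $x\in X$. Fix $d$ of odd size with $U\cap(U+d)$ uncountable. As $S$ is Aronszajn, this intersection contains nodes $(s,a)$ and $(t,b)$ such that $a$ and $b$ are incomparable, while $s$ and $t$ have a common predecessor of height greater than $\max d$. The pairs $(s,t+d)$ and $(t,s+d)$ both split at $\min d$, in the same direction. Since $(s,a)$, $(t+d,b)$, $(t,b)$, and $(s+d,a)$ all lie in $U$, monotonicity implies that $(a,b)$ and $(b,a)$ are ordered in the same way. This is absurd.
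\end{proof}

We now define an invariant of an uncountable linear order $L$. If $x,y\in L^m$ differ in every coordinate, their \emph{discord} is
\[
\tfrac1m\min\bigl(|\{i:x(i)<y(i)\}|,\ |\{i:x(i)>y(i)\}|\bigr).
\]
Let $\dis(L)$ be the supremum of all $r$ such that, for some $m\geq1$, there is an uncountable $X\subseteq L^m$ any two elements of which differ in every coordinate and have discord at least $r$.

This number is unchanged by reversing $L$ and does not increase on passing to suborders. If $L$ is Countryman, then $\dis(L)=0$, since $X$ can be shrunk so that each $\{(x(0),x(i)):x\in X\}$ is a chain. If $L$ has two reverse isomorphic uncountable suborders, then $\dis(L)=1/2$.

\begin{thm}\label{lines}
If $T$ is special and odd, then for each real $r\in[0,1/2]$ there is a lexicographic ordering $L_r$ of $T$ such that $\dis(Y)=r$ for every uncountable $Y\subseteq L_r$.
\end{thm}

\begin{proof}
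Fix $c_\alpha\in T_\alpha$ for each $\alpha$. For $t\in T_\alpha$ define the integer $\sigma(t)=\sum_{\xi<\alpha}(t(\xi)-c_\alpha(\xi))$. If $d\subseteq\Ht(t)$ is finite, then
\begin{equation}\label{inc}
\sigma(t+d)-\sigma(t)=\sum_{\xi\in d}(1-2t(\xi)).
\end{equation}
This depends only on the restriction of $t$ to $d$ and has the parity of $|d|$.

For an integer $n$ with $2$-adic expansion $\sum_i n_i2^i$, let $v(n)=\sum_i n_i2^{-i-1}$ be van der Corput's digit reversal. If $N$ is a power of $2$, then any complete residue system modulo $N$ can be listed so that $v$ maps its $j$th member into $[j/N,(j+1)/N]$. The number of its members with $v(n)<r$ is therefore within $1$ of $rN$.

Let $K=\{t\in T:v(\sigma(t))<r\}$. Define $L_r$ by placing $t^\frown1$ before $t^\frown0$ if $t\in K$, and $t^\frown0$ before $t^\frown1$ otherwise. Fix a power $N\geq2$ of $2$.

\begin{claim}\label{residue}
Let $S$ be a subtree of $T$ and $\zeta<\omega_1$. There are $u\in T$ of height greater than $\zeta$, an uncountable antichain $W$ of extensions of $u$, and finite sets $d_j\subseteq[\zeta,\Ht(u))$ $(j<N)$ such that:
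\begin{enumerate}[(a)]
\item $W+d_j\subseteq S$ for all $j<N$;
\item if $s\in T$ extends $u$ and $a\subseteq\zeta$ is finite, then $|\{j<N:s+d_j+a\in K\}|$ is within $1$ of $rN$.
\end{enumerate}
\end{claim}

\begin{proof}
We construct nodes $u_0\subseteq u_1\subseteq\cdots$ and subtrees $S\supseteq S^0\supseteq S^1\supseteq\cdots$, with all nodes of $S^k$ comparable with $u_k$. Begin with $u_0$ of height $\zeta$ having uncountably many extensions in $S$. Given $S^k$, choose $e_k$ of odd size such that $S^k\cap(S^k+e_k)$ is uncountable. Necessarily $\min e_k\geq\Ht(u_k)$. Choose $u_{k+1}$ of height greater than $\max e_k$ with uncountably many extensions in this intersection. Let $S^{k+1}$ consist of the nodes of the intersection which are comparable with $u_{k+1}$.

Let $u=u_{N^2}$, and let $W$ be an uncountable antichain of extensions of $u$ in $S^{N^2}$. Both $S^{k+1}$ and $S^{k+1}+e_k$ are contained in $S^k$. Hence $W+d\subseteq S$ whenever $d$ is a union of some of the disjoint sets $e_k$ $(k<N^2)$.

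Among the odd integers $\sigma(u+e_k)-\sigma(u)$ $(k<N^2)$, there are $N$ with the same residue $l$ modulo $N$. Let $d_j$ be the union of the first $j$ of the corresponding sets $e_k$. For $s$ and $a$ as in (b), equation \eqref{inc} gives
\[
\sigma(s+d_j+a)\equiv\sigma(s+a)+jl\pmod N .
\]
Since $l$ is odd, these numbers form a complete residue system.
\end{proof}

Let $Y\subseteq L_r$ be uncountable, and apply the claim to its downward closure with $\zeta=0$. For $w\in W$ and $j<N$, choose $x_w(j)\in Y$ extending $w+d_j$. If $w\neq w'$ in $W$ have meet $s$, then $x_w(j)$ and $x_{w'}(j)$ have meet $s+d_j$, and their next digits are those of $w$ and $w'$. So the coordinates with $s+d_j\in K$ are ordered one way, and the remaining coordinates the other way. As $r\leq1/2$, we obtain $\dis(Y)\geq r-1/N$.

For the upper bound, let $X\subseteq L_r^m$ be an uncountable set whose elements differ pairwise in every coordinate. For each limit $\nu<\omega_1$, choose $x_\nu\in X$ with all coordinates of height at least $\nu$. By pressing down, there are a stationary $\Gamma$, an ordinal $\zeta<\omega_1$, and finite sets $a_i\subseteq\zeta$ such that $x_\nu(i)\res\nu=c_\nu+a_i$ for all $\nu\in\Gamma$ and $i<m$. Apply the claim to $\zeta$ and the downward closure of $\{c_\nu:\nu\in\Gamma\}$, and take $w\neq w'$ in $W$, with meet $s$. Averaging (b) over $i<m$ gives $j<N$ such that
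\[
|\{i<m:s+d_j+a_i\in K\}|\leq(r+1/N)m .
\]
Choose $\nu,\mu\in\Gamma$ with $c_\nu\supseteq w+d_j$ and $c_\mu\supseteq w'+d_j$. Then $x_\nu(i)$ and $x_\mu(i)$ have meet $s+d_j+a_i$, and all coordinates for which this meet is outside $K$ are ordered in the same way. So the discord of $x_\nu$ and $x_\mu$ is at most $r+1/N$. Thus $r-1/N\leq\dis(Y)\leq\dis(L_r)\leq r+1/N$ for arbitrarily large $N$.
\end{proof}

\section{Preserving oddness while forcing the dichotomies}
\label{pres:sec}

Throughout this section $T$ is odd over $A$, and $R=T\otimes A$. A poset \emph{preserves $(T,A)$} if it is proper and forces that $T$ is odd over $A$. This holds for every proper poset which preserves subtrees. It is also retained under two step iterations and under restriction below a condition.

\begin{lem}\label{crit}
\leavevmode
\begin{enumerate}[(a)]
\item Let $Q$ be proper. Suppose that whenever $p$ forces that $\dot U$ is a subtree of $R$ and $\dot E$ is a club, there is a subtree $W$ of $R$ with the following property: for unboundedly many $\delta$ and all $x,y\in W_\delta$, some $q\leq p$ forces that $x,y\in\dot U$ and $\delta\in\dot E$. Then $Q$ preserves $(T,A)$.
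\item If $Q$ is c.c.c.\ and does not preserve $(T,A)$, then there are a club $E$, conditions $q_\nu\in Q$, and nodes $x_\nu\in R_\nu$ $(\nu<\omega_1)$ such that $q_\nu$ and $q_\mu$ are incompatible whenever $x_\nu$ and $x_\mu$ are $E$-odd.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), Lemma \ref{equiv}(ii) lets us choose $\delta$, $x$, and $y$ so that $x$ and $y$ are odd at $\delta$. Then $q$ forces $\dot U$ to contain an $\dot E$-odd pair.

For (b), recall that each club in a c.c.c.\ extension contains one from the ground model. So there are a condition $q$, a name $\dot U$, and a club $E$ such that $q$ forces $\dot U$ to be a subtree of $R$ with no $E$-odd pair. Choose $q_\nu\leq q$ and $x_\nu\in R_\nu$ with $q_\nu\Vdash x_\nu\in\dot U$.
\end{proof}

\begin{prop}\label{cliques}
Let $Q$ be the poset of finite cliques of an open graph on a separable metric space. If $Q$ is c.c.c., then it preserves $(T,A)$.
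\end{prop}

\begin{proof}
Let $p$, $\dot U$, and $\dot E$ be as in Lemma \ref{crit}(a). Choose $q_\nu\leq p$ and $x_\nu\in R_\nu$ with $q_\nu\Vdash x_\nu\in\dot U$. Take an uncountable $\Gamma$ on which the $q_\nu$ form a $\Delta$-system with root $r$.

For each $\gamma<\omega_1$, some $w_\gamma\in R_\gamma$ lies below $x_\nu$ for uncountably many $\nu\in\Gamma$. For two of these indices $\nu\neq\mu$, the conditions $q_\nu$ and $q_\mu$ are compatible. Since the graph is open, there are sets $O_0\supseteq q_\nu\setminus r$ and $O_1\supseteq q_\mu\setminus r$, each a finite union of members of a fixed countable base, such that every point of $O_0$ is adjacent to every point of $O_1$. A single pair $(O_0,O_1)$ occurs for uncountably many $\gamma$. Let $W$ be the downward closure of the corresponding nodes $w_\gamma$.

Given $x,y\in W$, there are $\nu,\mu\in\Gamma$ with $x\leq x_\nu$, $y\leq x_\mu$, $q_\nu\setminus r\subseteq O_0$, and $q_\mu\setminus r\subseteq O_1$. Then $q_\nu\cup q_\mu$ is a clique, and it forces $x,y\in\dot U$. Since $p$ forces $\dot E$ to contain a fixed ground model club, Lemma \ref{crit}(a) applies.
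\end{proof}

For PID we use a version of Todorcevic's poset with side conditions (see \cite{notes}). We include the standard proof of properness, because the same amalgamation gives the preservation of oddness.

\begin{prop}\label{pid}
Let $\Ical$ be a P-ideal on a set $Z$ which is not a countable union of sets orthogonal to $\Ical$. There is a poset $Q$, independent of $T$ and $A$, which preserves $(T,A)$ and for which $\FA^+(Q)$ yields an uncountable set all of whose countable subsets are in $\Ical$.
\end{prop}

\begin{proof}
Let $\Jcal$ be the $\sigma$-ideal generated by the sets orthogonal to $\Ical$, and fix a regular $\theta$ with $\mathcal P(Z)\in H_\theta$. A \emph{model} is a countable $N\prec H_\theta$ containing $Z$, $\Ical$, and $\Jcal$. For each model $N$, fix $b_N\in\Ical$ which contains each member of $\Ical\cap N$ modulo a finite set. Let $Q$ consist of the pairs $q=(X_q,\Ncal_q)$ such that:
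\begin{enumerate}[(Q1)]
\item $X_q\subseteq Z$ is finite and $\Ncal_q$ is a finite $\in$-chain of models;
\item for any two points of $X_q$, some $N\in\Ncal_q$ contains exactly one of them;
\item if $N\in\Ncal_q$ and $z\in X_q\setminus N$, then $z\notin\bigcup(\Jcal\cap N)$.
\end{enumerate}
Put $q\leq p$ if $X_p\subseteq X_q$, $\Ncal_p\subseteq\Ncal_q$, and $(X_q\setminus X_p)\cap N\subseteq b_N$ for all $N\in\Ncal_p$. For $N\in\Ncal_q$, let $q|N=(X_q\cap N,\Ncal_q\cap N)$, which is a condition in $N$. Let $z(q,N)$ list $X_q\setminus N$ in the order in which its points enter the models of $\Ncal_q$, with a point in no model listed last.

Define \emph{large} subsets of $Z^n$ by recursion. For $n=0$, large means nonempty. A set $F\subseteq Z^{n+1}$ is large if the set of $z$ whose section $F_z$ is large is not in $\Jcal$.

\begin{claim}\label{large}
If $N\in\Ncal_q$, $F\subseteq Z^n$, and $z(q,N)\in F\in N$, then $F$ is large.
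\end{claim}

\begin{proof}
Write $z(q,N)=(z_0,\dots,z_{n-1})$. For $i<n$, there is $N_i\in\Ncal_q$ containing $F,z_0,\dots,z_{i-1}$ but not $z_i$. The set of $z$ for which $F_{z_0\dots z_{i-1}z}$ is large belongs to $N_i$. If it contains $z_i$, then by (Q3) it is not in $\Jcal$, and so $F_{z_0\dots z_{i-1}}$ is large. Now use downward induction on $i$.
\end{proof}

\begin{claim}\label{amalg}
Let $N\in\Ncal_q$, and let $g\in N$ be a function with large domain $F\subseteq Z^n$. Suppose that each $g(\bar z)$ is a pair $(r,K)$ with $r\in Q$, $K\in\Ncal_r$, $r|K=q|N$, and $z(r,K)=\bar z$. Then for some value $(r,K)\in N$ of $g$, the coordinatewise union $q\cup r$ is a condition extending $q$ and $r$.
\end{claim}

\begin{proof}
Let $b=\bigcap\{b_{N'}:N'\in\Ncal_q\setminus N\}$. It contains each member of $\Ical\cap N$ modulo a finite set. Every subset of $Z$ in $N\setminus\Jcal$ has an infinite subset in $\Ical\cap N$, and so meets $b\cap N$. Choosing one coordinate at a time, we find $\bar z\in F$ with all entries in $b\cap N$. Let $(r,K)=g(\bar z)\in N$.

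As $r\in N$ and $r|K=q|N$, the union satisfies (Q1). The new instances of (Q2) are witnessed by $N$. Those of (Q3) hold because the models of $r$ are subsets of $N$. The points added to $r$ lie outside $N$, so $q\cup r\leq r$. The points added to $q$ lie in $b$ and outside $K$, hence outside all the models of $q|N$. So $q\cup r\leq q$.
\end{proof}

Below, $M$ and $M'$ denote countable elementary submodels of a large $H_\lambda$ which contain $Q$, $\theta$, $Z$, and $\Ical$. Let $N=M\cap H_\theta$. Any $p\in Q\cap M$ can be extended by adding $N$ to $\Ncal_p$.

Moreover, every $q$ with $N\in\Ncal_q$ is $(M,Q)$-generic. To see this, let $\mathcal D\in M$ be dense and open, and assume that $q\in\mathcal D$. Let $F$ be the set of all $z(r,K)$ of the same length as $z(q,N)$ such that $r\in\mathcal D$, $K\in\Ncal_r$, and $r|K=q|N$. Then $F\in N$, and $F$ is large by Claim \ref{large}. A function in $M$ choosing witnesses for the members of $F$ belongs to $H_\theta$, and hence to $N$. Claim \ref{amalg} now gives $r\in\mathcal D\cap M$ compatible with $q$. Thus $Q$ is proper.

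Next let $p$, $\dot U$, and $\dot E$ be as in Lemma \ref{crit}(a). Take $M$ containing them and $R$, and let $N=M\cap H_\theta$. Find $q^*\leq p$ and $x^*\in R_{M\cap\omega_1}$ such that $N\in\Ncal_{q^*}$ and $q^*\Vdash x^*\in\dot U$. Put $q_0=q^*|N$, and let $n$ be the length of $z(q^*,N)$. For $x\in R$ and $c\in H_\theta$, define
\[
F(x,c)=\{z(r,K)\in Z^n: r\leq p,\ c\in K\in\Ncal_r,\ r|K=q_0,\ r\Vdash x\in\dot U\}.
\]
Let $W$ be the set of $x$ such that $F(x,c)$ is large for every $c\in H_\theta$. Then $W$ is downward closed and belongs to $M$. If $x<x^*$ and $c\in N$, then $z(q^*,N)\in F(x,c)\in N$, so $F(x,c)$ is large. By elementarity, $W$ contains every $x<x^*$ and is therefore a subtree.

Take any $M'$ containing $p$, $q_0$, and $\dot E$. Let $N'=M'\cap H_\theta$ and $\delta=M'\cap\omega_1$, and let $x,y\in W_\delta$. Let $g\in H_\theta$ choose witnesses for the members of $F(x,N')$, and let $(q,N'')$ be a witness for some member of $F(y,g)$. Claim \ref{amalg} gives a value $(r,K)\in N''$ of $g$ such that $q\cup r$ extends $q$ and $r$. Here $(q\cup r)|K=q_0\in N'\in K$, so we may extend $q\cup r$ by adding the model $N'$. The resulting condition forces $x,y\in\dot U$. Being $(M',Q)$-generic, it also forces $\delta\in\dot E$. Hence $Q$ preserves $(T,A)$.

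Finally, let $\dot X$ name the union of the sets $X_q$ for $q$ in the generic filter. Given $M$, choose $z\in Z\setminus\bigcup(\Jcal\cap M)$. The condition $(\{z\},\{M\cap H_\theta\})$ is $(M,Q)$-generic and forces $\dot X\not\subseteq M$, so it forces $\dot X$ to be uncountable. Work below this condition, and let $\dot f$ name an injection of $\omega_1$ into $\dot X$. If $p$, $\dot f$, and $\alpha<\omega_1$ lie in $M'$, then adding $N'=M'\cap H_\theta$ to $p$ forces $\dot f[\alpha]\subseteq X_p\cup b_{N'}\in\Ical$. So for each $\alpha$, densely many conditions decide $\dot f(\alpha)$ and force $\dot f[\alpha]$ into a particular member of $\Ical$. A filter meeting these dense sets gives the required set.
\end{proof}

The next proposition concerns only the case $A=\omega_1$; Proposition \ref{far} shows why some restriction is needed. The poset goes back to \cite{AS}. The density argument, and the fact that the poset is c.c.c.\ once a club has been added by $\sigma$-closed forcing, are in \cite[\S 3]{MT}. We adapt that argument to obtain a stronger chain condition.

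\begin{prop}\label{clubiso}
Let $T$ be odd, and let $S$ and $S'$ be pruned A-trees. There is a poset which preserves $(T,\omega_1)$ and makes $S$ and $S'$ club-isomorphic.
\end{prop}

\begin{proof}
Fix a club $C_0$ containing $0$ such that if $\alpha<\beta$ are in $C_0$, then each node of height $\alpha$ in $S$ or $S'$ has infinitely many extensions of height $\beta$. Force with the closed countable subsets of $C_0$ containing $0$, ordered by end extension. This poset is $\sigma$-closed and adds a club $E$. In $V[E]$, let $Q$ consist of the finite level preserving partial maps $q:S\res E\to S'\res E$ such that
\begin{equation}\label{iso}
s\res\gamma=t\res\gamma\iff q(s)\res\gamma=q(t)\res\gamma
\end{equation}
whenever $s,t\in\dom(q)$ and $\gamma\in E$ is at most the height of each.

We first check that any $s\in S\res E$ can be added to the domain of a condition $q$. We may assume that $q$ maps root to root. Let $\gamma\in E$ be largest such that $s\res\gamma=t\res\gamma$ for some $t\in\dom(q)$. If $\gamma=\Ht(s)$, send $s$ to $q(t)\res\gamma$. Otherwise choose an extension of $q(t)\res\gamma$, on the next level in $E$, which is not an initial segment of any value of $q$. Extend it to height $\Ht(s)$ and send $s$ there. The range is treated symmetrically, so $Q$ adds an isomorphism between $S\res E$ and $S'\res E$.

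\begin{claim}
In $V[E]$, for any $q_\nu\in Q$ $(\nu<\omega_1)$ there are disjoint uncountable sets $\Gamma_0$ and $\Gamma_1$ such that $q_\nu\cup q_\mu\in Q$ for all $\nu\in\Gamma_0$ and $\mu\in\Gamma_1$.
\end{claim}

\begin{proof}
For a limit point $\nu$ of $E$, let $w_\nu$ list without repetition the pairs $(s\res\nu,q_\nu(s)\res\nu)$, where $s\in\dom(q_\nu)$ has height at least $\nu$. By \eqref{iso}, distinct pairs differ in both coordinates. Pressing down gives a stationary $\Gamma$ and $\zeta<\min\Gamma$ such that the part of $q_\nu$ below level $\nu$, the length $n$ of $w_\nu$, and $w_\nu\res\zeta$ are all constant on $\Gamma$. We can also arrange that pairs in different positions of $w_\nu$ already differ in both coordinates at level $\zeta$. The case $n=0$ is trivial, so assume $n>0$.

The downward closure of $\{w_\nu:\nu\in\Gamma\}$ in $(S\otimes S')^n$ contains a pruned subtree $W\in V$, by Theorem \ref{subtree}(a). For any $\alpha<\omega_1$, apply Theorem \ref{bmr} in the disjoint union of $S$ and $S'$ to extensions in $W$, of distinct heights, of one node of $W_\alpha$. This gives $\beta>\alpha$ in $C_0$ and $u_0,u_1\in W_\beta$ which agree at level $\alpha$ and differ in all $2n$ coordinates. By genericity, we can find such $\alpha$ and $\beta$ which are consecutive in $E$. Let $\Gamma_k=\{\nu\in\Gamma:u_k\leq w_\nu\}$. These sets are disjoint and, as $W$ is pruned, uncountable.

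Let $\nu\in\Gamma_0$, $\mu\in\Gamma_1$, $s\in\dom(q_\nu)$, and $t\in\dom(q_\mu)$. If $s$ or $t$ is in the common lower part, then \eqref{iso} is an instance from a single condition. Otherwise $s$ and $t$ correspond to positions $i$ and $j$ of $w_\nu$ and $w_\mu$. If $i=j$, then $s$ and $t$ agree at level $\alpha$ and differ at level $\beta$, and so do their images. If $i\neq j$, then both sides of \eqref{iso} fail for $\gamma\geq\zeta$. For $\gamma<\zeta$ the equivalence is inherited from $q_\nu$, since $w_\nu\res\zeta=w_\mu\res\zeta$.
\end{proof}

In particular $Q$ is c.c.c. The tree $T$ is still odd in $V[E]$. Suppose that $Q$ does not preserve $(T,\omega_1)$, and take a club $C$, conditions $q_\nu$, and nodes $t_\nu\in T_\nu$ as in Lemma \ref{crit}(b). Let $\Gamma_0$ and $\Gamma_1$ be given by the claim. There are $\nu,\nu'\in\Gamma_0$ such that $t_\nu$ and $t_{\nu'}$ are odd at some $\delta\in C$. If $\mu\in\Gamma_1\setminus\delta$, then $t_\mu$ and one of $t_\nu$, $t_{\nu'}$ are odd at $\delta$. But $q_\mu$ is compatible with both $q_\nu$ and $q_{\nu'}$, a contradiction.
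\end{proof}

\section{Recovering \texorpdfstring{$\MA_{\aleph_1}$}{MA(aleph1)}}
\label{MA:sec}

A \emph{tower} is a sequence $\vec T=\langle T^\alpha:\alpha\in I\rangle$ of coherent trees, indexed by a set of ordinals, such that $T^\alpha$ is odd over every finite product $A$ of earlier trees. Repeated factors and the empty product are allowed. The pairs $(T^\alpha,A)$ which arise in this way are the \emph{requirements} of the tower. A poset \emph{preserves $\vec T$} if it is proper and preserves each requirement. Fix a tower for this section.

\begin{lem}\label{both}
Let $(T^\alpha,A)$ and $(T^\beta,B)$ be requirements, $C$ a club, and $W$ a subtree of $(T^\alpha\otimes A)\otimes(T^\beta\otimes B)$. There are $(w,y)$ and $(w',y')$ in $W$ such that $w,w'$ are $C$-odd and $y,y'$ are $C$-odd.
\end{lem}

\begin{proof}
Suppose first that $\alpha=\beta$. By pressing down, there is a finite $e$ such that
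\[
\{(t,a,b):((t,a),(t+e,b))\in W\}
\]
is a subtree of $T^\alpha\otimes(A\otimes B)$. A $C$-odd pair in this subtree gives the conclusion.

Otherwise we may assume by symmetry that $\beta<\alpha$. Since $T^\alpha$ is odd over $A\otimes T^\beta\otimes B$, there is $d$ of odd size such that $W'=W\cap(W+d)$ is uncountable, where $d$ acts only on the $T^\alpha$ coordinate. Choose $\gamma\in C$ above $\max d$, and $u\in W'_\gamma$ with uncountably many extensions in $W'$. The nodes of $W'$ comparable with $u$ project onto a subtree of $T^\beta\otimes B$, which is odd. So $u$ has extensions $(w,y)$ and $(w',y')$ in $W'$ such that $y,y'$ are $C$-odd. Now $(w'+d,y')\in W$, and $w$ and $w'+d$ are odd at $\gamma$.
\end{proof}

\begin{lem}\label{kill}
Let $(T,A)$ be a requirement, $E$ a club, and $x_\xi\in(T\otimes A)_\xi$ for $\xi<\omega_1$. Let $\Kbb$ be the poset, under reverse inclusion, of finite $F\subseteq\omega_1$ such that $x_\xi$ and $x_\eta$ are $E$-odd for all distinct $\xi,\eta\in F$. Then $\Kbb$ is c.c.c.\ and preserves $\vec T$.
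\end{lem}

\begin{proof}
Let $(S,B)$ be a requirement and $C\subseteq E$ a club. Let $F_\nu\in\Kbb$ and $y_\nu\in(S\otimes B)_\nu$ for $\nu<\omega_1$. We will find $\nu\neq\mu$ such that $F_\nu\cup F_\mu\in\Kbb$ and $y_\nu,y_\mu$ are $C$-odd. This shows that $\Kbb$ is c.c.c.\ and then, by Lemma \ref{crit}(b), that it preserves $(S,B)$.

Let $\nu$ be a limit point of $E$. List the nodes $x_\xi$ with $\xi\in F_\nu\setminus\nu$ as $x^i_\nu$ $(i<n)$. Choose $t_\nu\in T_\nu$ and write
\[
x^i_\nu\res\nu=(t_\nu+d_i,a^i_\nu),\qquad w_\nu=(t_\nu,a^0_\nu,\dots,a^{n-1}_\nu)\in T\otimes A^n,
\]
where each $d_i\subseteq\nu$ is finite. Choose $\zeta\in E\cap\nu$ so large that every $d_i$ is contained in $\zeta$, and that any two of the $x^i_\nu$ which are $(E\cap\nu)$-odd are $(E\cap\zeta)$-odd. By pressing down, there is a stationary $\Gamma$ on which $n$, $\zeta$, the $d_i$, $F_\nu\cap\nu$, and $w_\nu\res\zeta$ are constant.

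Since $(T,A^n)$ is a requirement, Lemma \ref{both} applies to the downward closure of $\{(w_\nu,y_\nu):\nu\in\Gamma\}$. It gives $\nu,\mu\in\Gamma$ such that $y_\nu,y_\mu$ are $C$-odd and $w_\nu,w_\mu$ are odd at some $\delta\in C$. Necessarily $\nu\neq\mu$ and $\delta>\zeta$. As $F_\nu\cap\nu=F_\mu\cap\mu$, it remains to show that $x^i_\nu$ and $x^j_\mu$ are $E$-odd for all $i,j<n$.

Suppose that $x^i_\nu$ and $x^j_\nu$ are $(E\cap\nu)$-odd. Then they are $(E\cap\zeta)$-odd, and we are done because $x^j_\nu\res\zeta=x^j_\mu\res\zeta$.

Otherwise either $i=j$, or $x^i_\nu$ and $x^j_\nu$ are odd at an ordinal which is at least $\nu$. In both cases $a^i_\nu=a^j_\nu$. It follows that $|d_i\mathbin{\triangle}d_j|$ is even, since otherwise these two nodes would be odd at $\zeta\in E\cap\nu$. Now $a^i_\nu\res\delta=a^j_\nu\res\delta=a^j_\mu\res\delta$. Below $\delta$, the first coordinates of $x^i_\nu$ and $x^j_\mu$ differ exactly on
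\[
(D(t_\nu,t_\mu)\cap\delta)\mathbin{\triangle}d_i\mathbin{\triangle}d_j ,
\]
a set of odd size. So $x^i_\nu$ and $x^j_\mu$ are odd at $\delta\in E$.
\end{proof}

\begin{thm}\label{axiom}
Suppose that $2^{\aleph_1}=\aleph_2$ and that $\FA^+(Q)$ holds for every $Q$ which preserves $\vec T$. Then $\Phi$ holds.
\end{thm}

\begin{proof}
Theorem \ref{subtree} gives $\MA^+(\sigma\text{-closed})$ and MRP, and Proposition \ref{pid} gives PID.

For OGA and BA, first force CH with a $\sigma$-closed poset. This adds no reals, and closures of independent sets in an open graph are independent. So an open graph which is not countably chromatic remains so. Then force with the appropriate poset from Theorem \ref{ch}. In case (a) we work below a condition forcing the generic clique to be uncountable, which exists by the c.c.c. The poset in (b) is also the poset of finite cliques of an open graph: join $(x,y)$ and $(x',y')$ in $\bigcup_\alpha X_\alpha\times Y_\alpha$ if $(x-x')(y-y')>0$. By Proposition \ref{cliques}, both two step iterations preserve $\vec T$. Filters meeting $\aleph_1$ suitable dense sets give the clique and the isomorphism.

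For $\MA_{\aleph_1}$, it suffices to show that every c.c.c.\ poset $Q$ preserves $\vec T$. Suppose that $Q$ does not preserve a requirement $(T,A)$. Take $E$, $q_\xi$, and $x_\xi$ as in Lemma \ref{crit}(b), and form the poset $\Kbb$ of Lemma \ref{kill}. Since $\Kbb$ is c.c.c.\ and contains all singletons, some condition forces the union of the generic filter to be uncountable. Applying the hypothesis below this condition, we obtain an uncountable $\Gamma$ such that the nodes $x_\xi$ $(\xi\in\Gamma)$ are pairwise $E$-odd. Then the conditions $q_\xi$ $(\xi\in\Gamma)$ are pairwise incompatible, a contradiction. Finally, $\MA_{\aleph_1}$ gives $2^{\aleph_0}=\aleph_2$.
\end{proof}

\section{The independence results}
\label{models:sec}

\begin{prop}\label{iteration}
Let $\kappa$ be supercompact, and let $I$ be either $\{0\}$ or the set of successor ordinals below $\kappa$. There is a proper forcing extension in which $2^{\aleph_1}=\aleph_2=\kappa$ and there is a tower $\vec T=\langle T^\alpha:\alpha\in I\rangle$ such that $\FA^+(Q)$ holds for every $Q$ preserving $\vec T$.
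\end{prop}

\begin{proof}
We modify Baumgartner's consistency proof for PFA. Let $\ell:\kappa\to V_\kappa$ be a Laver function, and define a countable support iteration $\langle P_\alpha:\alpha\leq\kappa\rangle$ as follows. At a stage $\alpha\in I$, force with $\Cbb$ and call the generic tree $T^\alpha$. At a stage $\alpha\notin I$, force with $\ell(\alpha)$ if it is a $P_\alpha$-name for a poset preserving $\langle T^\beta:\beta\in I\cap\alpha\rangle$, and trivially otherwise. Let $G\subseteq P_\kappa$ be generic, with initial parts $G_\alpha$.

We check by induction on $\alpha\leq\kappa$ that $\langle T^\beta:\beta\in I\cap\alpha\rangle$ is a tower in $V[G_\alpha]$. A step using $\Cbb$ preserves the old requirements by Theorem \ref{subtree}(a), and satisfies the new ones by Proposition \ref{generic}. The other successor steps are immediate. Let $\alpha$ be a limit, let $\beta\in I\cap\alpha$, and let $A$ be a finite product of trees preceding $T^\beta$. Apply Theorem \ref{limit} in $V[G_{\beta+1}]$ to the rest of the iteration up to $\alpha$. Every subtree $U$ of $T^\beta\otimes A$ in $V[G_\alpha]$ contains a subtree from some $V[G_\gamma]$ with $\beta<\gamma<\alpha$. That subtree is odd by induction, and therefore so is $U$.

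As usual, $P_\kappa$ is proper, $\kappa$-c.c., and of size $\kappa$. The $\sigma$-closed collapse of $\alpha$ to $\omega_1$ is an iterand for unboundedly many $\alpha<\kappa$. Hence $2^{\aleph_1}=\aleph_2=\kappa$ in $V[G]$.

Let $Q\in V[G]$ preserve $\vec T$, and choose a name $\dot Q$ for it which is forced to do so. For a sufficiently large $\lambda$, take $j:V\to M$ witnessing that $\kappa$ is $\lambda$-supercompact, with $j(\ell)(\kappa)=\dot Q$. The model $M[G]$ is closed under $\lambda$-sequences in $V[G]$, so it agrees that $Q$ is proper and preserves $\vec T$. This holds for any choice of $G$, and $\kappa\notin j(I)$. Thus $j(P_\kappa)$ factors as $P_\kappa*\dot Q*\dot P'$ with $\dot P'$ proper.

Let $H*H'$ be generic for the last two factors over $V[G]$, and lift the embedding to $j:V[G]\to M[G*H*H']$. Suppose that $\aleph_1$ dense subsets of $Q$ and a name $\dot S$ for a stationary set are given in $V[G]$. The filter generated by $j[H]$ belongs to the target model and meets the images of the dense sets. It interprets $j(\dot S)$ as a superset of $\dot S^H$, which remains stationary because $P'$ is proper. By elementarity, $\FA^+(Q)$ holds in $V[G]$.
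\end{proof}

\begin{thm}\label{A}
If there is a supercompact cardinal, then there is a forcing extension satisfying $\Phi$ and the following statements.
\begin{enumerate}[(a)]
\item Any two pruned A-trees are club-isomorphic.
\item There are $2^{\aleph_1}$ pairwise far A-lines, none of which has a Countryman suborder.
\item Every basis for the A-lines has size at least $2^{\aleph_1}$, the A-lines are not well-quasi-ordered, and there is no universal A-line.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition \ref{iteration} with $I=\{0\}$. Then $\Phi$ holds by Theorem \ref{axiom}. The only requirement is $(T^0,\omega_1)$, so the forcing axiom applies to the posets of Proposition \ref{clubiso}. A filter deciding each initial segment of the club, and each value of the isomorphism and its inverse, gives (a).

The tree $T^0$ is odd, and it is special by $\MA_{\aleph_1}$. Consider the $2^{\aleph_0}=2^{\aleph_1}$ lines $L_r$ $(0<r<1/2)$ of Theorem \ref{lines}. They are pairwise far, because $\dis$ is invariant under isomorphism and reversal. They have no Countryman suborders, because $\dis$ vanishes on Countryman lines. This proves (b). These lines form an antichain under embeddability, and no A-line embeds into two of them. Together with Proposition \ref{univ}, this proves (c).
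\end{proof}

\begin{rem}
For $0<r<1/2$, no uncountable order embeds into both $L_r$ and its reverse. Thus even under $\Phi$ this property does not characterize the Countryman lines among the A-lines. Non-Countryman lines with this property are considered in \cite[\S 8]{PM}.
\end{rem}

\begin{thm}\label{B}
If there is a supercompact cardinal, then there is a forcing extension satisfying $\Phi$ and the following statements.
\begin{enumerate}[(a)]
\item There are $2^{\aleph_1}$ coherent A-trees, no two of which have club-isomorphic subtrees.
\item There are $2^{\aleph_1}$ pairwise far Countryman lines.
\item Every basis for the Countryman lines has size at least $2^{\aleph_1}$, the Countryman lines are not well-quasi-ordered, and no A-line contains copies of all of them.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition \ref{iteration} with $I$ the set of successor ordinals below $\kappa$. Again $\Phi$ holds by Theorem \ref{axiom}, and now $|I|=2^{\aleph_1}$. Each $T^\alpha$ is odd, hence Aronszajn, and hence special. Its usual lexicographic ordering is therefore Countryman. If $\beta<\alpha$ are in $I$, then $T^\alpha$ is odd over $T^\beta$, so Proposition \ref{far} gives (a) and (b). Statement (c) follows from (b) and Proposition \ref{univ} as before.
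\end{proof}

\end{document}
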